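# The exact complexity of Langevin Monte Carlo for non-strongly log-concave targets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Langevin Monte Carlo (LMC) algorithm for a density on $\mathbb R^p$ whose potential is convex with an $M$-Lipschitz gradient. Let $\mu_2^2$ be the second moment of the target and $\Lambda$ an upper bound on $M\mu_2^2$. We show that, with a constant step-size, the number of iterations needed to reach Wasserstein error $\varepsilon\mu_2$ is of exact order $\Lambda\sqrt p\,\varepsilon^{-1}\log(1/\varepsilon)$. The upper bound needs no strongly convex surrogate, and the lower bound holds whatever quadratic penalty is added. Decreasing step-sizes remove the logarithm, and no schedule with steps at most $1/M$ can gain more than one further logarithm. We also prove that the Kullback–Leibler bias of LMC with step-size $h$ is at most $4M^2ph^2$. This bound is optimal up to the numerical factor and involves neither a condition number nor third derivatives.

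## 1. Introduction

Computing a Bayesian estimator usually requires samples from a density $\pi=e^{-f}$ on $\mathbb R^p$ that is known only through $\nabla f$. The simplest method for producing them is LMC:
$$\theta_{k+1}=\theta_k-h_{k+1}\nabla f(\theta_k)+\sqrt{2h_{k+1}}\,\xi_{k+1},\tag{1}$$
where the $\xi_k$ are independent standard Gaussian vectors. We write $\nu_k$ for the law of $\theta_k$. Unless stated otherwise, $\theta_0=0$ and $h_k=h$.

Suppose that $f$ is convex and $\nabla f$ is $M$-Lipschitz, and set $\mu_2^2=\int|\theta|^2d\pi$. Durmus, Majewski and Miasojedow (2019) proved that $\bar\nu_K=K^{-1}\sum_{k=1}^K\nu_k$ satisfies
$$D_{\rm KL}(\bar\nu_K\|\pi)\le\frac{\mu_2^2}{2Kh}+Mph.\tag{2}$$
Dalalyan, Karagulyan and Riou-Durand (2022), hereafter DKR, obtained Wasserstein guarantees for $\alpha$-LMC, which is (1) applied to $f+\alpha|\cdot|^2/2$. Up to a logarithm, their bound requires $M\mu_2^2\,p/\varepsilon^6$ iterations to make the $W_2$ error smaller than $\varepsilon\mu_2$. Our goal is to find the true order of this quantity. The contributions are as follows.

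- A Wasserstein bound for unpenalized LMC, uniform in time, in which the Poincaré constant takes the place of strong convexity.
- A version of (2) with $M^2ph^2$ in place of $Mph$.
- A matching lower bound for constant step-sizes, and a nearly matching one for variable step-sizes.

Section 2 gives the setting, Section 3 summarizes the results and Section 4 reviews earlier work. Upper bounds are in Section 5 and lower bounds in Section 6. Section 7 lists what remains open. The coupling behind the Wasserstein bound is constructed in the Appendix.

## 2. Conditions and the measure of complexity

The letters $c,C,C_0,C_1,\dots$ denote positive universal constants, and $\pi(g)=\int g\,d\pi$.

**Condition 1.** The function $f$ is convex, $\nabla f$ is $M$-Lipschitz and $\int e^{-f}=1$.

**Condition 2.** $M\mu_2^2\le\Lambda$.

In the notation of DKR, $\Lambda=\kappa p^\beta$. Let $\mathscr P$ be the class of targets satisfying both conditions. Integration by parts gives $\pi((\partial_if)^2)\le M$. Hence every coordinate has variance at least $1/M$, and $\Lambda\ge p$.

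Let $\varrho$ be any number such that $\operatorname{Var}_\pi(g)\le\varrho^2\pi(|\nabla g|^2)$ for all smooth $g$. Necessarily $\varrho^2\ge1/M$. We use three known facts.

- **(P1)** One may take $\varrho=C\mu_2$, with $C\ge 1$ (Kannan et al., 1995; Bobkov, 1999).
- **(P2)** If $g$ is 1-Lipschitz, then $\pi(e^{g/\varrho})\le3e^{\pi(g)/\varrho}$ (Bobkov and Ledoux, 1997).
- **(P3)** $W_2^2(\nu,\pi)\le2\varrho^2\chi^2(\nu\|\pi)$ for every $\nu$ (Liu, 2020).

We adopt the scaled criterion of DKR:
$$W_q(\nu_K,\pi)\le\varepsilon\mu_2(\pi)\quad\text{for all }\pi\in\mathscr P.\tag{3}$$
Let $K_q^{\rm const}$ be the smallest $K$ for which $\alpha$-LMC achieves (3) with some $h>0$ and $\alpha\ge0$. Let $K_q^{\rm var}$ be the smallest $K$ for which (1) achieves (3) with some deterministic $h_1,\dots,h_K\in(0,1/M]$. The discretization error will be governed by
$$\eta:=Mh\sqrt p .$$

## 3. Overview of the main results

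**Theorem 1.** *There is a universal $\varepsilon_0>0$ such that, for all $q\in[1,2]$, $p\ge2$, $\Lambda\ge32p$ and $\varepsilon\le\varepsilon_0$,*
$$c\,\frac{\Lambda\sqrt p}{\varepsilon}\log\frac1\varepsilon\le K_q^{\rm const}\le C\,\frac{\Lambda\sqrt p}{\varepsilon}\log\frac1\varepsilon,\qquad
c\,\frac{\Lambda\sqrt p}{\varepsilon\log(1/\varepsilon)}\le K_q^{\rm var}\le C\,\frac{\Lambda\sqrt p}{\varepsilon}.$$
*The upper bounds hold for all $p\ge1$ and $\Lambda\ge p$, and are achieved with $\alpha=0$.*

Since $W_1\le W_q\le W_2$, the theorem follows from Corollary 1 and Theorems 4 and 5 below. The table compares iteration counts under Conditions 1 and 2, with logarithms omitted.

| Method | $W_1$ | $W_2$ | $d_{\rm TV}$ |
|---|---|---|---|
| Averaged LMC, from (2) | – | – | $\Lambda p/\varepsilon^4$ |
| $\alpha$-LMC (DKR) | $\Lambda p/\varepsilon^4$ | $\Lambda p/\varepsilon^6$ | – |
| Penalized kinetic LMC (DKR) | $\Lambda^{3/2}\sqrt p/\varepsilon^3$ | $\Lambda^{3/2}\sqrt p/\varepsilon^5$ | – |
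| $\alpha$-LMC, using Pedrotti and Whalley (2026) | $\Lambda\sqrt p/\varepsilon^{5/2}$ | $\Lambda\sqrt p/\varepsilon^4$ | – |
| **LMC, last iterate (this paper)** | $\Lambda\sqrt p/\varepsilon$ | $\Lambda\sqrt p/\varepsilon$ | $\Lambda\sqrt p/\varepsilon$ |

The fourth row is not stated by its authors. It results from inserting their bound into the scheme of DKR with $\alpha\asymp\varepsilon^q/\mu_2^2$.

## 4. Prior work

Penalizing a convex potential in order to analyze LMC goes back to Dalalyan (2017). Bounds under a Poincaré inequality were given by Chewi et al. (2022) and Lehec (2023), with at least linear dependence on $p$. Under strong convexity, Li, Zha and Tao (2022) reached $\sqrt p$ by assuming a bound on third derivatives.

The closest work is that of Pedrotti and Whalley (2026). For $m$-strongly convex $f$, they proved that the $W_2$ bias is at most $6\eta/\sqrt m$, with no further smoothness. We borrow from them the idea of comparing LMC with a *shifted* reference chain and absorbing the shift by co-coercivity. Their argument relies on strong convexity to stop errors from accumulating.

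Our reference chain is the proximal sampler (Lee, Shen and Tian, 2021; Chen et al., 2022), for which the shift is explicit. We obtain contraction by steering this chain towards LMC, in the spirit of generalized couplings (Hairer, Mattingly and Scheutzow, 2011) and shifted composition (Altschuler and Chewi, 2025). The Kullback–Leibler proof refines the splitting analysis of Durmus et al. (2019); see also Wibisono (2018). Our hard targets couple many fast coordinates to one slow coordinate, a device used for the Heun scheme by Chen et al. (2026a).

More elaborate samplers need fewer gradient queries than LMC. Examples are the accelerated proximal methods of Chen et al. (2026b) and Yuan, Guo and Chen (2026), and the methods with subpolynomial dimension dependence of OpenAI (2026) and Guo et al. (2026). Our results concern LMC itself and do not improve on those oracle bounds.

## 5. Precision and computational complexity of the LMC

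### 5.1 The Wasserstein error

**Theorem 2.** *Under Condition 1, let $h\le1/M$ and $R=C_0\varrho(1+\eta^2)$. For every $K$,*
$$W_2(\nu_K,\pi)\le\underbrace{CR\exp\Big\{\frac1R\Big(2\mu_2-\frac{Kh}{32\varrho}\Big)\Big\}}_{\text{finite running time}}+\underbrace{C\varrho(\eta+\eta^2)}_{\text{discretization}}.$$
*In particular, if $\eta\le1$,*
$$W_2(\nu_K,\pi)\le C\mu_2\big(e^{-cKh/\mu_2^2}+Mh\sqrt p\big).\tag{4}$$

There is no term accounting for the lack of strong convexity. For $m$-strongly convex $f$ one may take $\varrho^2=1/m$. For $\eta\le1$ this recovers the bias bound of Pedrotti and Whalley up to a constant.

**Corollary 1.** *Let $\varepsilon\le1/2$. Criterion (3) holds with $q=2$ for $h=c\varepsilon/(M\sqrt p)$ and every $K\ge C\Lambda\sqrt p\,\varepsilon^{-1}\log(1/\varepsilon)$. It also holds for a non-increasing schedule with at most $C\Lambda\sqrt p/\varepsilon$ steps.*

Both results follow from a proposition proved in the Appendix. Set
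$$\Phi=\cosh-1,\qquad Z(x)=\frac{|\nabla f(x)|^2}{8Mp},\qquad\chi^2(X)=\chi^2(\operatorname{law}(X)\|\pi).$$
Call a pair of random vectors $(\theta,X)$ *admissible* if $\chi^2(X)\le1/2$, and define
$$\mathcal E_{h,R}(\theta,X)=\mathbf E\,\Phi\big(|\theta-X-h\nabla f(X)|/R\big)+\chi^2(X).$$

**Proposition 1.** *There is a universal $C_0\ge8$ such that the following holds under Condition 1, for $h\le1/M$ and $R\ge C_0\varrho(1+\eta^2)$.*

*(i) Every admissible pair satisfies $\mathbf Ee^{Z(X)}\le2$ and $W_2(\operatorname{law}(\theta),\pi)\le2R\,\mathcal E_{h,R}^{1/2}+4\varrho\eta$.*

*(ii) If $(\theta_0,X_0)$ is admissible, the LMC chain started at $\theta_0$ can be coupled with a process $(X_k)$ so that every pair $(\theta_k,X_k)$ is admissible and*
$$\mathcal E_{h,R}(\theta_k,X_k)\le Ce^{-kh/(16\varrho R)}\,\mathcal E_{h,R}(\theta_0,X_0)+C\eta^2\varrho/R.$$

**Proof of Theorem 2.** Take $X_0\sim\pi$. Since $\pi(\nabla f)=0$, we have $|\nabla f(0)|\le M\mu_2$, so $|X_0+h\nabla f(X_0)|\le2|X_0|+\mu_2$. By (P2),
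$$\mathcal E_{h,R}(0,X_0)\le3e^{3\mu_2/R}.$$
Parts (ii) and (i) of the proposition give the first claim, and (P1) gives (4). ∎

**Proof of Corollary 1.** The first claim follows from (4). For the second, take $\varrho=C\mu_2$ and run $J$ stages. Stage $j$ has $\eta_j=2^{-j}$, step-size $h_{(j)}=\eta_j/(M\sqrt p)$ and $\lceil C_3\Lambda/(Mh_{(j)})\rceil$ steps. Put
$$\vartheta_j=\tfrac18(2^{-j}+2^{j-J}),\qquad R_1=2C_0\varrho,\qquad R_{j+1}=R_j/(1-\vartheta_j).$$
Then $R_j\le3C_0\varrho$ for $j\le J$. For $C_3$ large, the coefficient of the initial value in Proposition 1(ii) is at most $1/16$ over each stage.

When the step-size is halved, the vector $D=\theta-X-h\nabla f(X)$ changes by a vector $e$ with $|e|\le\eta_j\varrho\sqrt{2Z(X)}$. By convexity of $\Phi$,
$$\Phi\Big(\frac{|D+e|}{R_{j+1}}\Big)\le\Phi\Big(\frac{|D|}{R_j}\Big)+\vartheta_j\Phi\Big(\frac{\eta_j}{8\vartheta_j}\sqrt{Z(X)}\Big).$$
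We have $\eta_j\le8\vartheta_j$, and $\Phi(t\sqrt z)\le t^2e^z$ for $t\in[0,1]$. The last term therefore has expectation at most $\eta_j^22^{J-j}=4^{-J}8^{J-j}$.

The values $\mathcal E_j$ of the functional at the ends of the stages thus satisfy $\mathcal E_1\le C$ and
$$\mathcal E_{j+1}\le\mathcal E_j/16+C4^{-J}8^{J-j}.$$
Hence $\mathcal E_J\le C4^{-J}$. The final error is at most $C2^{-J}\mu_2$, and the number of steps is at most $C\Lambda\sqrt p\,2^J$. Choose $2^{-J}\asymp\varepsilon$. ∎

### 5.2 The Kullback–Leibler and total-variation errors

**Theorem 3.** *Under Condition 1, let $h\le1/M$ and let $\nu_0$ have a finite second moment. Then*
$$\frac1K\sum_{k=1}^KD_{\rm KL}(\nu_k\|\pi)\le\frac{3W_2^2(\nu_0,\pi)}{Kh}+\frac{2Mph}{K}+4M^2ph^2.$$

For $\theta_0=0$, the inequality $p\le M\mu_2^2$ and the convexity of the divergence give the announced improvement of (2):
$$D_{\rm KL}(\bar\nu_K\|\pi)\le\frac{5\mu_2^2}{Kh}+4M^2ph^2 .$$
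Taking for $\nu_0$ an invariant law $\hat\pi$ with finite second moment and letting $K\to\infty$ gives
$$D_{\rm KL}(\hat\pi\|\pi)\le4M^2ph^2.\tag{5}$$
For $\pi=\mathcal N(0,I/M)$ the invariant law has covariance $I/(M(1-Mh/2))$. The left side of (5) is then equivalent to $M^2ph^2/16$ as $h\to0$, so the order is optimal.

**Corollary 2.** *With $h$ and $K$ as in the first claim of Corollary 1, for suitable constants, $d_{\rm TV}(\nu_K,\pi)\le\varepsilon$ for every $\pi\in\mathscr P$.*

**Proof of Theorem 3.** Write $\mathcal V(\nu)=\nu(f)$ and $\mathcal H(\nu)=\int\nu\log\nu$, so that $D_{\rm KL}(\nu\|\pi)=\mathcal V(\nu)+\mathcal H(\nu)$. Set
$$\omega_k=W_2(\nu_k,\pi),\qquad\mathcal V_k=\mathcal V(\nu_k),\qquad g_k=\nu_k(|\nabla f|^2).$$
For fixed $k$, let $u_t$ be the law of $\theta_k-h\nabla f(\theta_k)+\sqrt{2t}\,\xi_{k+1}$. This is a heat flow with $u_h=\nu_{k+1}$. Let $V(t)=\mathcal V(u_t)$, $H(t)=\mathcal H(u_t)$ and $F=V+H$.

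*Step 1: a telescoping inequality.* Convexity of $f$ gives
$$W_2^2(u_0,\pi)\le\omega_k^2+2h(\mathcal V(\pi)-\mathcal V_k)+h^2g_k.$$
The evolution variational inequality for the heat flow (Ambrosio, Gigli and Savaré, 2008, Chapter 11) gives
$$\omega_{k+1}^2\le W_2^2(u_0,\pi)+2\int_0^h(\mathcal H(\pi)-H(t))\,dt.$$
Since $\mathcal V(\pi)+\mathcal H(\pi)=0$, these yield
$$\mathcal V_k-\frac h2g_k+\frac1h\int_0^hH\le\frac{\omega_k^2-\omega_{k+1}^2}{2h}.$$
Smoothness gives $V(0)\le\mathcal V_k-h(1-hM/2)g_k$ and $\mathcal V_{k+1}\le V(0)+hMp$. Together they imply $\frac h2g_k\le\mathcal V_k-\mathcal V_{k+1}+hMp$. Therefore
$$A_k:=\frac{V(0)+V(h)}2+\frac1h\int_0^hH\le\frac{\omega_k^2-\omega_{k+1}^2}{2h}+\frac{1-hM}2(\mathcal V_{k+1}-\mathcal V_k)+\frac{\eta^2}2 .$$
Compare $\mathcal V_K$ and $\mathcal V_0$ with $\mathcal V(\pi)$, using smoothness for the first and convexity for the second:
$$\mathcal V_K-\mathcal V_0\le\sqrt{Mp}\,(\omega_0+\omega_K)+\frac M2\omega_K^2\le\frac{\omega_0^2}{2h}+\frac{\omega_K^2}h+hMp.$$
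Summing over $k$, we obtain
$$\sum_{k=0}^{K-1}A_k\le\frac{3\omega_0^2}{4h}+\frac{hMp}2+\frac{K\eta^2}2.\tag{6}$$

*Step 2: the midpoint.* For $t>0$ let $J(t)=\int\|\nabla^2\log u_t\|_{\rm HS}^2\,du_t$. Along the heat flow, $H''=2J$ (see Villani, 2000). The weak Hessian of $f$ satisfies $0\preceq\nabla^2f\preceq MI$, so
$$V''=\int\langle\nabla^2f,\nabla^2u_t\rangle=\int\big\langle\nabla^2f,\ \nabla^2\log u_t+(\nabla\log u_t)^{\otimes2}\big\rangle\,du_t\ge-M\sqrt{pJ}.$$
With $m=\min(t,h-t)$, Taylor's formula at $h/2$ gives
$$A_k-F(h/2)=\int_0^h\Big(\frac m2V''+\frac{m^2}{2h}H''\Big)dt\ge\int_0^h\Big(\frac{m^2J}h-\frac m2M\sqrt{pJ}\Big)dt\ge-\frac{\eta^2}{16}.\tag{7}$$
To handle $t=0$, apply this on $[t_0,h-t_0]$ and let $t_0\to0$. This is legitimate because $V$ is continuous and $H$ has at most a logarithmic singularity at $0$.

*Step 3: from the midpoint to the endpoint.* We have $F'=u_t(\Delta f)-u_t(|\nabla\log u_t|^2)$. Expanding $u_t(|\nabla\log u_t+\nabla f|^2)\ge0$ shows that
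$$F'\le E:=u_t(|\nabla f|^2-\Delta f).$$
Push $u_t$ forward by the bi-Lipschitz map $x\mapsto x-\frac h2\nabla f(x)$. The image has nonnegative divergence from $\pi$. Using $-\log(1-x)\le x+x^2$ on $[0,1/2]$ for the Jacobian, we get
$$0\le F-\frac h2E+\frac{h^2M}8u_t(|\nabla f|^2)+\frac{\eta^2}4.$$
As $u_t(|\nabla f|^2)\le E+Mp$, it follows that $F'\le\frac8{3h}(F+\frac38\eta^2)$. Grönwall's lemma on $[h/2,h]$ and $e^{4/3}<4$ give
$$F(h)\le4F(h/2)+\tfrac98\eta^2.$$
Combining this with (6) and (7) proves the theorem, with $27/8$ in place of the last factor $4$. ∎

**Proof of Corollary 2.** Let $\mu^2=\Lambda/M$ and $n=\lceil\mu^2/h\rceil$. By (4), $W_2(\nu_k,\pi)\le C\eta\mu$ for all $k\ge K-2n$. Theorem 3, started from $\nu_{K-n}$, provides $j\in(K-n,K]$ with $D_{\rm KL}(\nu_j\|\pi)\le C\eta^2$.

For $h\le1/M$, the LMC kernel $Q$ satisfies
$$D_{\rm KL}(\nu Q^n\|\nu'Q^n)\le\frac{W_2^2(\nu,\nu')}{4nh}$$
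(Altschuler and Talwar, 2023; Altschuler and Chewi, 2025). Applied to $\nu_{K-n}$ and $\nu_{j-n}$, this gives $D_{\rm KL}(\nu_K\|\nu_j)\le C\eta^2$. Pinsker's inequality and the triangle inequality conclude the proof. ∎

## 6. Lower bounds

For Gaussian targets, the Wasserstein bias of LMC is $O(\eta/\sqrt M)$, which can be far below the term $\eta\mu_2$ in (4). To attain that term, we use the fact that LMC slightly inflates the squared norm of a block of fast coordinates. We turn this inflation into a force acting on a slow coordinate.

In this section $p\ge2$, $\Lambda\ge32p$ and $\varepsilon\le\varepsilon_0$. We set $\mu^2=\Lambda/M$ and assume only the following consequence of (3):
$$W_1(\nu_K,\pi)\le\varepsilon\mu\quad\text{for all }\pi\in\mathscr P.\tag{8}$$

**Theorem 4.** *If $\alpha$-LMC with some $h>0$ and $\alpha\ge0$ satisfies (8), then $K\ge c\Lambda\sqrt p\,\varepsilon^{-1}\log(1/\varepsilon)$.*

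**Theorem 5.** *If (1) with deterministic $h_1,\dots,h_K\in(0,1/M]$ satisfies (8), then $K\ge c\Lambda\sqrt p/(\varepsilon\log(1/\varepsilon))$.*

In both proofs we rescale so that $M=4$. Then $\mu^2\ge8p$, and we put $\sigma^2=\mu^2/16\ge p/2\ge1$.

**Proof of Theorem 4.**

*Step 1: a Gaussian target.* Let $m^2=\mu^2/3$ and $\pi=\mathcal N(m,m^2)\otimes\mathcal N(0,1/4)^{\otimes(p-1)}$, which belongs to $\mathscr P$. Set
$$z=1-h(\alpha+m^{-2}),\qquad z'=1-h(\alpha+4)<z.$$
The first two coordinates of $\theta_K$ are Gaussian with variances $2h\sum_{j<K}z^{2j}$ and $2h\sum_{j<K}z'^{2j}$.

The $W_1$ distance between univariate Gaussians is at least the gap between their means. It is also at least $\sqrt{2/\pi}$ times the gap between their standard deviations, $\pi$ being here the usual constant. By (8), the first variance therefore exceeds $m^2/4$ and the second is below $m^2/4$. Hence $|z'|<|z|$, which forces $z\in(0,1)$ and $h<1/2$.

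The mean of the first coordinate is $m(1-z^K)/(1+\alpha m^2)$, so (8) gives $z^K\le2\varepsilon$ and $\alpha m^2\le2\varepsilon$. Since $-\log z\le2(1-z)$ in this range,
$$h<\tfrac12,\qquad\alpha\le6\varepsilon/\mu^2,\qquad Kh\ge2\sigma^2\log(1/\varepsilon).\tag{9}$$

*Step 2: a target with large bias.* Let $n=\min(p-1,\lfloor h^{-2}\rfloor)$ and $\omega=h\sqrt n$, so that $\frac12\min(1,h\sqrt p)\le\omega\le1$. Write $\theta=(\sigma w,y,y')$ with $w\in\mathbb R$ and $y\in\mathbb R^n$.

For $L\ge1$, fix a smooth, compactly supported $\ell$ with $|\ell'|\le1$ and $\ell(t)=t$ on $[-L,L]$. Define
$$G(y)=\frac{|y|^2-n}{\sqrt n},\qquad S(w,y)=\ell(w)\,\ell(G(y)),\qquad F=\frac{w^2+|y|^2+|y'|^2}2+\tau S.$$
On the support of $S$, the ratio $|y|^2/n$ is bounded in terms of $L$. Hence $|S|$, $|\nabla S|$, $\|\nabla^2S\|$ and $|\langle y,\nabla_yS\rangle|/\sqrt n$ are bounded by a constant $C_L$ depending only on $L$. Here derivatives are taken in $(w,y)$.

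Assume $0<\tau C_L\le1/4$. As a function of $\theta$, the potential $F$ is then $2$-smooth and $1/(2\sigma^2)$-strongly convex. The density $\pi_F\propto e^{-F}$ is at most twice the Gaussian density obtained for $\tau=0$.

LMC for $F$ has a unique invariant law $\hat\pi$. Unrolling the recursion shows that, under $\hat\pi$, the variables $w$ and $y$ lie within distance $1/4$ of Gaussian variables
$$w^0\sim\mathcal N\big(0,(1-\tfrac h{2\sigma^2})^{-1}\big),\qquad y^0\sim\mathcal N\big(0,(1-\tfrac h2)^{-1}I_n\big).$$
Since $h\sqrt n\le1$, the fourth moments of $w$ and $G$ under both $\hat\pi$ and $\pi_F$ are bounded by a universal constant, independent of $L$.

Write $B(\varphi)=\hat\pi(\varphi)-\pi_F(\varphi)$. By (5), the divergence between the $(w,y)$-marginals is at most $16h^2(n+1)\le32\omega^2$. The divergence dominates $\int(\sqrt{\hat\pi}-\sqrt{\pi_F})^2$. By the Cauchy–Schwarz inequality, every function $\varphi$ of $(w,y)$ thus satisfies
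$$|B(\varphi)|\le8\omega\big(\hat\pi(\varphi^2)+\pi_F(\varphi^2)\big)^{1/2}.\tag{10}$$

Stationarity of $|y|^2$ under LMC gives
$$\hat\pi(\langle y,\nabla_yF\rangle)=n+\tfrac h2\hat\pi(|\nabla_yF|^2),$$
whereas $\pi_F(\langle y,\nabla_yF\rangle)=n$. Moreover $\hat\pi(|\nabla_yF|^2)\ge(\sqrt n-1/2)^2\ge n/4$. Since $\langle y,\nabla_yF\rangle=n+\sqrt n\,G+\tau\langle y,\nabla_yS\rangle$, inequality (10) yields
$$B(G)\ge\omega/8-12\tau C_L\,\omega.$$

The remainder $r=G-\partial_wS$ vanishes when $|w|,|G|\le L$, and $|r|\le2|G|$. Hence $r^2\le4G^2(w^2+G^2)/L^2$, and (10) gives $|B(r)|\le C\omega/L$. Finally, $w+\tau\partial_wS$ has mean zero under both laws, so $B(w)=-\tau(B(G)-B(r))$.

Fix $L$ large and then $\tau$ small, both universal. We obtain $|B(w)|\ge\tau\omega/16$, and therefore
$$W_1(\hat\pi,\pi_F)\ge c\,\sigma\omega.\tag{11}$$

*Step 3: conclusion.* Let $f=F-\alpha|\theta|^2/2$ and $\pi\propto e^{-f}$, so that $\alpha$-LMC for $f$ is LMC for $F$. By (9), $f$ is $4/\mu^2$-strongly convex. Also $\mu_2^2(\pi_F)\le2(\sigma^2+p)\le3\mu^2/8$.

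For an $m_0$-strongly log-concave $\pi$, one has $W_2(\nu,\pi)\le m_0^{-1}\nu(|\nabla\log(\nu/\pi)|^2)^{1/2}$ (Otto and Villani, 2000). Thus
$$W_2(\pi_F,\pi)\le\tfrac{\mu^2}4\,\alpha\,\mu_2(\pi_F)\le\varepsilon\mu,$$
and in particular $\pi\in\mathscr P$. Contraction of LMC for $F$ and (9) give
$$W_2(\nu_K,\hat\pi)\le e^{-Kh/(2\sigma^2)}\mu_2(\hat\pi)\le C\varepsilon\mu.$$
Together with (8) and (11), these bounds imply $\omega\le C\varepsilon$. Hence $h\le C\varepsilon/\sqrt p$, and the last inequality in (9) completes the proof. ∎

**Proof of Theorem 5.** Let $t_k=h_1+\dots+h_k$ and $T=t_K$. For the Gaussian target above, (8) gives $\prod_k(1-h_k/m^2)\le2\varepsilon$. Hence $T\ge2\sigma^2\log(1/\varepsilon)$.

*Step 1: an analytic family.* Put $n=p-1$ and $\theta=(\sigma w,y)$. Define
$$\Gamma(y)=\sqrt{4n+\textstyle\sum_iy_i^2},\qquad\phi(y)=\tanh\big(\Gamma(y)-\sqrt{5n}\big)-\phi_0,$$
where $\phi_0$ makes $\phi$ centered under $\mathcal N(0,I_n)$. Let
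$$S=\phi(y)\sin w,\qquad F_\tau=\tfrac12(w^2+|y|^2)+\tau S.$$
For complex $y$ with $|\operatorname{Im}y|<1$, the radicand has real part at least $|y|^2$ and at least $3$. So $\Gamma$ is holomorphic there, with $|\nabla\Gamma|\le1$ and $|\operatorname{Im}\Gamma|<1$. It follows that $S$ and $\nabla S$ are universally bounded on the tube $\{|\operatorname{Im}w|<1,\ |\operatorname{Im}y|<1\}$. By Cauchy's estimates, so is $\nabla^2S$ at real points.

Choose a universal $\tau_0>0$ such that $\tau_0$ times each of these bounds is at most $1/4$. For real $|\tau|\le\tau_0$, the law $\pi_\tau\propto e^{-F_\tau}$ belongs to $\mathscr P$.

Run (1) for $F_\tau$ with complex $|\tau|\le\tau_0$, using the same noise for every $\tau$. By induction, $w_k^\tau$ and $y_k^\tau$ stay within $1/4$ of the real variables $w_k^0$ and $y_k^0$, and are holomorphic in $\tau$. The function $\pi_\tau(w)$ also extends to a bounded holomorphic function, as a ratio of Gaussian integrals with $|\tau S|\le1/4$. Thus
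$$b(\tau)=\mathbf Ew_K^\tau-\pi_\tau(w)$$
is holomorphic and universally bounded on the disc $|\tau|<\tau_0$. By (8), $|b|\le4\varepsilon$ on the real diameter.

The Taylor polynomial of $b$ of degree $\lceil\log_2(1/\varepsilon)\rceil$ is therefore bounded by $C\varepsilon$ on $[-\tau_0/2,\tau_0/2]$. Bernstein's inequality for polynomials gives
$$|b'(0)|\le C\varepsilon\log(1/\varepsilon).\tag{12}$$

*Step 2: the derivative.* Since $\phi$ is centered, $\pi_\tau(w)$ has zero derivative at $0$. Differentiating the recursion gives
$$-b'(0)=\sum_{k=0}^{K-1}a_k\,\mathbf E[\cos w_k^0]\;\mathbf E[\phi(y_k^0)],\qquad a_k=\frac{h_{k+1}}{\sigma^2}\prod_{j=k+2}^K\Big(1-\frac{h_j}{\sigma^2}\Big).$$
The variable $w_k^0$ is a centered Gaussian with variance at most $2$, so $\mathbf E\cos w_k^0\in[e^{-1},1]$. Also $y_k^0\sim\mathcal N(0,(1+e_k^+-e_k^-)I_n)$, where
$$e_k^+=\sum_{j\le k}h_j^2\prod_{j<i\le k}(1-h_i)^2,\qquad e_k^-=\prod_{j\le k}(1-h_j)^2\le e^{-2t_k}.$$

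The function $g(x)=\mathbf E\phi(\sqrt{1+x}\,\xi)$ is increasing and satisfies $|g(x)|\le\sqrt n|x|$. The event $n\le|\xi|^2\le n+\sqrt n$ has probability at least $c$. On this event, for $0\le x\le n^{-1/2}$, the argument of $\tanh$ is bounded and increases in $x$ at rate at least $c\sqrt n$. Hence $g(x)\ge c\min(1,\sqrt n\,x)$ for $x\ge0$. Consequently
$$-b'(0)\ge c\sum_ka_k\min(1,\sqrt n\,e_k^+)-\sqrt n\sum_ka_ke^{-2t_k}.$$
Because $a_k\le C\varepsilon^2\sigma^{-2}h_{k+1}e^{t_k}$ and $\sigma^2\ge p/2$, the subtracted term is at most $C\varepsilon^2$.

*Step 3: counting steps.* Split $[T-2\lceil\sigma^2\rceil,T)$ into intervals $[s,s+2)$. At least half of them contain at most $N=2K/\lceil\sigma^2\rceil$ of the points $t_1,\dots,t_K$. Consider such an interval.

The steps ending in $[s,s+1)$ have total length at least $3/4$, so their squares sum to at least $9/(16N)$. Thus $e_k^+\ge c/N$ whenever $t_k\in[s+1,s+2)$. The weights $a_k$ of these indices sum to at least $c/\sigma^2$. Summing over the intervals,
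$$-b'(0)\ge c\min(1,\sigma^2\sqrt n/K)-C\varepsilon^2.$$
Comparison with (12) proves the theorem. ∎

## 7. Discussion

For constant step-sizes, Theorem 1 settles the dependence on $\Lambda$, $p$ and $\varepsilon$ simultaneously. It shows that $W_1$ and $W_2$ have the same complexity, and that a quadratic penalty can improve the worst case by at most a constant factor.

For variable step-sizes, a gap of one factor $\log(1/\varepsilon)$ remains. It comes from (12), and we expect the upper bound to be the correct order. Schedules with steps larger than $1/M$ are not covered by Theorem 5, and kinetic schemes are not treated. The constants in Theorem 2, unlike those in Theorem 3, are not explicit.

## Appendix A. Postponed proofs

### A.1 Technical lemmas

**Lemma 1.** *Under Condition 1, $\pi(e^{2Z})\le\sqrt2$.*

*Proof.* Integrating the bound $f(x-v)\le f(x)-\langle v,\nabla f(x)\rangle+M|v|^2/2$ in the exponent gives $\pi(e^{\langle v,\nabla f\rangle})\le e^{M|v|^2/2}$. Average over $v\sim\mathcal N(0,I/(2Mp))$ to get $\pi(e^{2Z})\le(1-\frac1{2p})^{-p/2}\le\sqrt2$. ∎

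**Lemma 2.** *Let $r_y(x)\propto\exp\{-f(x)-|x-y|^2/(2h)\}$ and $\zeta\sim\mathcal N(0,I)$. There is a measurable map $\mathcal X$ such that $X=\mathcal X(y,\zeta)$ has law $r_y$ and*
$$X+h\nabla f(X)=y+\sqrt h\,(\zeta+N),\qquad\mathbf EN=0,\qquad|N|\le\tfrac32hM(|\zeta|+\sqrt p).$$

*Proof.* Let $g(z)=f(y+\sqrt h\,z)$ and $U(z)=|z|^2/2+g(z)$. Let $\Theta$ be the Brenier map from $\mathcal N(0,I)$ to the law proportional to $e^{-U}$.

Caffarelli's (2000) contraction theorem states that the Brenier map from a law with $A$-smooth potential to one with $B$-strongly convex potential is $\sqrt{A/B}$-Lipschitz. Applied to $\Theta$ and to its inverse, it gives
$$(1+hM)^{-1/2}I\preceq\nabla\Theta\preceq I.$$
Set $X=y+\sqrt h\,\Theta(\zeta)$. This is measurable in $y$ by the stability of Brenier maps. The identity in the lemma holds with
$$N=\nabla U(\Theta(\zeta))-\zeta=(\Theta(\zeta)-\zeta)+\nabla g(\Theta(\zeta)).$$
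The first expression shows that $N$ is centered, since $\int\nabla U\,e^{-U}=0$. The second shows that $N$ is $\frac32hM$-Lipschitz in $\zeta$. The bound on $|N|$ follows. ∎

**Lemma 3.** *Let $h\le1/M$, $D=\theta-x-h\nabla f(x)$ and $U=\theta-h\nabla f(\theta)-x$. Then $|U|^2\le|D|^2+h^3M|\nabla f(x)|^2$.*

*Proof.* Put $G=\nabla f(\theta)-\nabla f(x)$, so that $U=D-hG$. Co-coercivity gives $\langle\theta-x,G\rangle\ge|G|^2/M$. Therefore
$$|U|^2-|D|^2=-2h\langle\theta-x,G\rangle+2h^2\langle\nabla f(x),G\rangle+h^2|G|^2\le-\tfrac hM|G|^2+2h^2|\nabla f(x)||G|.$$
Maximizing over $|G|$ gives the claim. ∎

### A.2 Proof of Proposition 1

*Part (i).* Lemma 1 and the Cauchy–Schwarz inequality give $\mathbf Ee^{Z(X)}\le(3/2)^{1/2}2^{1/4}\le2$. Hence
$$h^2\mathbf E|\nabla f(X)|^2\le16\eta^2/M\le16\varrho^2\eta^2.$$
The Wasserstein bound follows from the triangle inequality, $\Phi(x)\ge x^2/2$ and (P3).

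*Part (ii).* Let $\xi_k,\zeta_k$ be independent standard Gaussian vectors, and define
$$U_k=\theta_k-h\nabla f(\theta_k)-X_k,\qquad b_k=\frac1{8\varrho}\,\frac{U_k}{\max(|U_k|,R)},$$
$$Y_k=X_k+hb_k+\sqrt h\,\xi_k,\qquad X_{k+1}=\mathcal X(Y_k,\zeta_k),\qquad\theta_{k+1}=\theta_k-h\nabla f(\theta_k)+\sqrt h\,(\xi_k+\zeta_k).$$
Then $(\theta_k)$ is the LMC chain, and $(X_k)$ is the proximal sampler with a bounded additional drift. By Lemma 2, the vectors $D_k=\theta_k-X_k-h\nabla f(X_k)$ satisfy
$$D_{k+1}=U_k-hb_k-\sqrt h\,N_k,\tag{13}$$
where $N_k$ is centered conditionally on the past and on $\xi_k$. Introduce
$$d_k=\mathbf E\Phi(|D_k|/R),\qquad v_k=\mathbf E\Phi(|U_k|/R),\qquad\chi_k^2=\chi^2(X_k),$$
$$a=\frac h{\varrho^2}\le1,\qquad\lambda=\frac h{8\varrho R}\le\frac a8,\qquad s=\frac{h\eta^2}{R^2}.$$
Note that $s/\lambda=8\eta^2\varrho/R\le8/C_0$.

*Step 1: the drift keeps $X_k$ close to equilibrium.* Let $\pi^*=\pi*\mathcal N(0,hI)$. The kernel $y\mapsto r_y$ sends $\pi^*$ to $\pi$, so $\chi^2_{k+1}\le\chi^2(\operatorname{law}(Y_k)\|\pi^*)$.

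Take a bounded $\psi$ with $\pi^*(\psi)=0$ and $\pi^*(\psi^2)=1$. Let $\bar\psi(x)$ and $\mathsf v(x)$ be the mean and variance of $\psi(x+\sqrt h\,\xi)$, and let $t=\pi(\bar\psi^2)$. Bessel's inequality gives $\mathsf v\ge h|\nabla\bar\psi|^2$. By the Poincaré inequality,
$$1-t=\pi(\mathsf v)\ge at,\qquad\text{so}\qquad t\le1/(1+a).$$

Shifting $\xi$ by $\sqrt h\,b_k$ has a likelihood ratio with variance $e^{h|b_k|^2}-1\le2h|b_k|^2$. Hence
$$\mathbf E\psi(Y_k)\le\mathbf E\bar\psi(X_k)+\sqrt{2h}\;\mathbf E\big[|b_k|\sqrt{\mathsf v(X_k)}\big].$$
Let $u$ be the density of $X_k$ relative to $\pi$, and set $\beta(x)=\mathbf E[\,|b_k|\mid X_k=x]$. The Cauchy–Schwarz inequality, applied twice, gives
$$\mathbf E\psi(Y_k)\le\chi_k\sqrt t+\sqrt{2h\,\pi(u^2\beta^2)}\,\sqrt{1-t}\le\Big(\frac{2t}{1+t}\chi_k^2+4h\,\pi(u^2\beta^2)\Big)^{1/2}.$$
The second application uses the weights $(1+t)/2$ and $(1-t)/2$.

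Now $2t/(1+t)\le1-a/3$. Since $u^2\le(u-1)^2+2u$, we also have
$$\pi(u^2\beta^2)\le\frac{\chi_k^2}{64\varrho^2}+2\mathbf E|b_k|^2.$$
Taking the supremum over $\psi$ yields
$$\chi_{k+1}^2\le\Big(1-\frac a4\Big)\chi_k^2+\frac a8\min(1,2v_k).\tag{14}$$
In particular, all the pairs $(\theta_k,X_k)$ are admissible.

*Step 2: the gradient step.* Let $x=|U_k|/R$ and $Z=Z(X_k)$. Lemma 3 gives $x^2\le|D_k|^2/R^2+8sZ$. The function $z\mapsto\cosh\sqrt z$ is convex and increasing, so
$$\cosh x\le\cosh(|D_k|/R)+4sZ\,\frac{\sinh x}x.$$
Distinguishing the cases $Z\le x$ and $Z>x$ shows that $Z\sinh(x)/x\le\cosh x+e^Z$. By part (i),
$$(1-4s)\,v_k\le d_k+12s.\tag{15}$$

*Step 3: the drift and the noise.* We have $|U_k-hb_k|/R=x-\lambda\min(x,1)$. Moreover
$$\Phi(x-\lambda\min(x,1))\le e^{-\lambda}\Phi(x).$$
This follows from convexity when $x\le1$, and from $\Phi'\ge\Phi$ when $x>1$.

The Hessian of $z\mapsto\cosh|z|$ is at most $\cosh|z|\cdot I$. As in Pinelis (1994), Taylor's formula therefore gives, for every centered $\tilde N$,
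$$\mathbf E\cosh|z+\tilde N|\le\cosh|z|\,\Big(1+\tfrac12\mathbf E\big[|\tilde N|^2e^{|\tilde N|}\big]\Big).$$
Apply this conditionally with $\tilde N=-\sqrt h\,N_k/R$. By Lemma 2, $|\tilde N|\le\frac32\sqrt s\,(1+|\zeta_k|/\sqrt p)$, and $s\le1$. From (13) we get
$$d_{k+1}\le(1+C_1s)e^{-\lambda}v_k+C_1s.\tag{16}$$

*Step 4: conclusion.* Choose $C_0$ so large that $s\le1/8$ and $(1+C_1s)/(1-4s)\le e^{\lambda/2}$. This is possible because $s\le8\lambda/C_0$. Then (15) and (16) give $d_{k+1}\le e^{-\lambda/2}d_k+Cs$, and so
$$d_k\le d_0e^{-k\lambda/2}+Cs/\lambda,\qquad v_k\le2d_0e^{-k\lambda/2}+Cs/\lambda.$$
Insert the second bound into (14). Since $1-a/8\le e^{-\lambda/2}$, induction gives
$$\chi_k^2\le(\chi_0^2+4d_0)e^{-k\lambda/2}+Cs/\lambda.$$
Adding the bounds on $d_k$ and $\chi_k^2$ proves (ii). ∎
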